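\documentclass[acmsmall,nonacm,screen]{acmart}
\usepackage{tcolorbox}
\newtcolorbox{result}{colback=blue!5,boxrule=0pt,arc=0pt,left=3pt,right=3pt,top=2pt,bottom=2pt}
\newcommand{\BB}{\textsc{Bluebell}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\mix}{\bigoplus\nolimits}

\begin{document}

\title{The Price of the Alliance: Independence and Conditioning Admit No Complete Axiomatization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the laws connecting probabilistic independence and conditioning cannot be effectively axiomatized.
Probabilistic separation logics such as \BB\ rest on structural rules for three connectives: conjunction, separating conjunction, and a conditioning modality.
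We show that validity of such rules is $\Pi^0_1$-complete.
This holds for propositional entailments with no negation, implication, magic wand, quantifiers, or assertions about program variables.
It even holds for a single entailment in which only the rational weights of the conclusion vary.
The valid laws are the same for finite, discrete and continuous probability, and the lower bound extends to \BB's relational model with permissions.
All three connectives are needed: if the premise omits any one of them, validity is decidable, and if it omits conditioning, \BB's rules are complete.
We also exhibit a small valid law that those rules miss, which is a form of Bell's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Modular proofs about probabilistic programs rely on two ideas.
\emph{Independence}, represented by separating conjunction since PSL~\cite{psl}, lets a proof ignore unrelated randomness.
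\emph{Conditioning}, represented by a modality since Lilac~\cite{lilac}, lets it proceed by cases on a random outcome.
\BB~\cite{bluebell} introduced a joint conditioning modality, and showed that couplings and conditional independence can both be handled with one short list of rules.
Later logics have adopted or adapted that list~\cite{amaryllis,violet}.

The central rules are \emph{structural}: they hold whatever the assertions in them say.
Write $Q\oplus R$ for conditioning on a fair coin, with $Q$ holding in one branch and $R$ in the other.
A typical rule is
\[
  P*(Q\oplus R)\ \vdash\ (P*Q)\oplus(P*R). \tag{\textsc{c-frame}}
\]
The purpose of such rules is to spare the user from proving a new lemma in the model for every new program.
Whether a logic can achieve this is the question that motivates \BB, although that work does not attempt a full axiomatization.
Completeness and decidability were already raised as open problems for PSL~\cite{psl}.
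We study the most basic form of the question.

\begin{result}
Is there an effective set of rules from which every valid structural law of conjunction, independence and conditioning follows?
\end{result}

There are reasons to expect a positive answer, because the known sources of undecidability are absent.
Propositional separation logics become undecidable through the magic wand~\cite{bk,bi}, which \BB's rules for conditioning do not mention.
Conditional independence implication is undecidable~\cite{li,ky}, but those proofs impose many constraints on the \emph{same} random variables.
A structural law cannot name a random variable.
Two occurrences of an assertion in its premise may be satisfied by unrelated resources.

We show that the answer is nevertheless negative, and we identify the connectives responsible.
\begin{itemize}
\item
Validity of structural laws is $\Pi^0_1$-complete (Theorem~\ref{thm:main}), so every sound effective proof system misses some valid law.
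A fixed premise and a fixed shape of conclusion suffice.
\item
The obstruction survives the usual changes of model.
Finite, discrete and continuous spaces validate the same laws (Proposition~\ref{prop:finite}).
The lower bound also holds with \BB's indices and permissions, and with PSL's separation by disjoint variables.
\item
Validity is decidable when the premise omits any one of the three connectives (Theorem~\ref{thm:boundary}).
For premises without conditioning, \BB's rules are complete.
\item
One concrete law missed by \BB's structural rules is the Clauser--Horne--Shimony--Holt inequality (Proposition~\ref{prop:bell}).
\end{itemize}
The proofs omitted from the main text are given in full in the Appendix.

\section{A Tour of the Argument}
\label{sec:tour}

We write $\mix_i p_i\cdot P_i$ for conditioning on a finite distribution $p$.
The assertion holds of a measure $\mu$ if $\mu=\sum_i p_i\mu_i$ and each $\mu_i$ satisfies $P_i$.

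\subsection{A Missing Law}
\label{sec:bell}

Suppose that each of two independent resources can be split by a fair coin in two ways.
Let $W$ be the set of the eight tuples of bits $(x,i,y,j)$ with $i+j\equiv xy \pmod 2$.
Consider the law
\begin{equation}
\label{eq:bell}
\Bigl(\bigwedge_{x}(P_{x0}\oplus P_{x1})\Bigr)*\Bigl(\bigwedge_{y}(Q_{y0}\oplus Q_{y1})\Bigr)
\ \vdash\
\Bigl(\mix_{(x,i,y,j)\in W}\tfrac18\cdot(P_{xi}*Q_{yj})\Bigr)\oplus_{2/3}\top,
\end{equation}
where $\oplus_{2/3}$ gives weight $2/3$ to its left branch.

To see that it is valid, let $\mu$ satisfy the premise.
The branch satisfying $P_{xi}$ has a density $2a_{xi}$ with respect to $\mu$, where $a_{x0}+a_{x1}=1$.
The branch satisfying $Q_{yj}$ likewise has a density $2b_{yj}$.
These densities are measurable in independent $\sigma$-algebras, so $4a_{xi}b_{yj}\,\mu$ is a probability measure satisfying $P_{xi}*Q_{yj}$.
The eight required branches, each of total weight $1/12$, fit inside $\mu$ provided that
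\[
  \textstyle\sum_{W}a_{xi}\,b_{yj}\le 3
\]
at every sample point.
The left side is bilinear, so it suffices to check $0/1$ values.
There the inequality says that the four equations $i_x+j_y\equiv xy$ cannot all hold, which follows by adding them.
The remaining mass goes to the branch $\top$.

This inequality is the CHSH form of Bell's inequality~\cite{chsh}.
\BB's structural rules remain sound when measures are replaced by quantum states, and quantum states violate it.
Hence the rules cannot derive~\eqref{eq:bell}.

\subsection{Conclusions as Linear Programs}

The example shows how to read a conclusion as a system of constraints on densities.
To prove $A\oplus B$ of $\mu$, we must choose a function $g$ and split $\mu$ into the branches $(1+g)\mu$ and $(1-g)\mu$.
A formula like the right side of~\eqref{eq:bell} bounds the density of a branch from below.
Placing one in each branch bounds $g$ on both sides.

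Now let the letter $Z$ describe the restriction of $\mu$ to a $\sigma$-algebra $\ZZ$.
Requiring $Z$ in the first branch says that $\E[g\mid\ZZ]=0$.
A conclusion can therefore ask for a measure with prescribed marginals that lies between two bounds.
With some auxiliary coins in the premise, this one problem encodes any finite linear system with conditional expectations.

\subsection{Two Independence Facts Make a Tape}

Suppose the premise provides a fair sign $s$ independent of $\ZZ$, and a fair sign $s'$ independent of $\RR$.
In one kind of model the space is finite and uniform, $s=s'$, and every atom of $\ZZ$ or $\RR$ consists of two points of opposite sign.
The atoms then form two perfect matchings, whose union is a set of cycles of unbounded length.
The constraint $\E[s\,y\mid\ZZ]=0$ copies the value of $y$ across the first matching, and a similar constraint copies values across the second.
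A further conditioning in the premise writes symbols on the cycles.
A linear system can then run a probabilistic automaton along the symbols, and require that no word be accepted with high probability.

The premise cannot force a model to look like this, and it cannot even say that $s=s'$.
If the automaton accepts no word with high probability, we must solve the system in \emph{every} model.
We do so by replacing the walk along a cycle with iterated conditional expectations.
These average over runs of the automaton, and averaging preserves the bound on acceptance.

\section{Preliminaries: Laws and Probability Spaces}

\paragraph{Formulas}
We consider the language
\[
  \varphi ::= P\mid\top\mid\bot\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\varphi*\varphi\mid\mix_{i=1}^n p_i\cdot\varphi_i ,
\]
where $P$ ranges over letters and $p$ over positive rational probability vectors.
The last form is \BB's modality $\mathcal C_p\,i.\,\varphi_i$ for a finite distribution.
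A formula is \emph{basic} if it contains neither $\lor$ nor $\bot$.
A \emph{law} is an entailment $\varphi\vdash\psi$.

\paragraph{Semantics}
Fix a measurable space $\Omega$ whose $\sigma$-algebra is infinite, such as the set of integer stores or the real line.
A \emph{resource} is a pair $(\F,\mu)$ of a sub-$\sigma$-algebra and a probability measure on it.
Resources are ordered by extension, and a valuation assigns an upward-closed set of resources to each letter.
The lattice connectives have their usual meaning.
The other two are interpreted as in~\cite{bluebell}:
\begin{itemize}
\item
$(\F,\mu)\models\varphi_1*\varphi_2$ if there are $\mu$-independent $\F_1,\F_2\subseteq\F$ with $(\F_i,\mu|_{\F_i})\models\varphi_i$.
\item
$(\F,\mu)\models\mix_i p_i\cdot\varphi_i$ if there are $\F'\subseteq\F$ and probability measures $\mu_i$ on $\F'$ with $\mu|_{\F'}=\sum_i p_i\mu_i$ and $(\F',\mu_i)\models\varphi_i$.
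\end{itemize}
A law is \emph{valid} if, under every valuation, every resource satisfying its premise satisfies its conclusion.
We call this the \emph{plain model}.

\begin{proposition}[Finite models]
\label{prop:finite}
An invalid law is refuted by a resource with a finite $\sigma$-algebra.
Validity does not depend on $\Omega$, and the set of valid laws is $\Pi^0_1$.
\end{proposition}

We also consider two variants.
\emph{\BB's model} uses tuples of discrete resources on integer stores, with fractional permissions~\cite[Section~4]{bluebell}.
We assume that it has at least one index and one variable.
In the \emph{store model}, a resource is a distribution on integer stores over some finite set of variables.
The order is marginalization, conditioning is as above, and $*$ also requires disjoint sets of variables, as in~\cite{psl,pcol}.

\paragraph{Rules}
Let $\mathsf B$ be the system of \BB's structural rules for this language.
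It has the laws of bounded distributive lattices.
It makes $*$ a monotone commutative monoid with unit $\top$ that distributes over $\lor$ and $\bot$.
It makes conditioning monotone (\textsc{c-cons}), invariant under permuting branches (\textsc{c-transf}), and distributive over $\lor$ and $\bot$ in each branch (\textsc{c-skolem}, \textsc{c-false}).
Its remaining rules are the following, where branches of weight zero are omitted:
\begin{gather*}
\top\vdash\mix_i p_i\cdot\top,
\qquad
\mix 1\cdot\varphi\dashv\vdash\varphi,
\qquad
\chi*\mix_i p_i\cdot\varphi_i\vdash\mix_i p_i\cdot(\chi*\varphi_i),
\\
\mix_i p_i\cdot\mix_j q_{ij}\cdot\varphi_{ij}\dashv\vdash\mix_{i,j}p_iq_{ij}\cdot\varphi_{ij},
\qquad
\mix_j\bigl(\textstyle\sum_i p_iq_{ij}\bigr)\cdot\varphi_j\vdash\mix_i p_i\cdot\mix_j q_{ij}\cdot\varphi_j .
\end{gather*}
These rules are sound in the plain model, and they turn every formula into a finite disjunction of basic formulas.

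\paragraph{Probabilistic automata}
Emptiness of probabilistic automata is undecidable~\cite{paz}.
We use Rote's version, in which the automaton is fixed.
For a word $w=j_1\cdots j_n$, we write $A_w=A_{j_1}\cdots A_{j_n}$.

\begin{theorem}[\cite{rote}]
\label{thm:pfa}
There are a finite alphabet $\Sigma$, rational row-stochastic $d\times d$ matrices $(A_j)_{j\in\Sigma}$, and a rational column vector $\beta\in[0,1]^d$ such that the halting problem many-one reduces to the following question.
Given a rational probability row vector $\alpha$ and a rational $t\in[0,1]$, is there a word $w\in\Sigma^*$ with $\alpha A_w\beta>t$?
\end{theorem}

We fix these data, together with a new symbol $\#$, and put $m=|\Sigma|+1$.

\section{The Undecidability of the Laws}

\subsection{Linear Systems over Probability Spaces}

\begin{definition}[Scenario]
A \emph{scenario} is a probability space with sub-$\sigma$-algebras $\ZZ,\RR$ and three uniformly distributed \emph{selectors} $s,s'\in\{+1,-1\}$ and $j\in\Sigma\cup\{\#\}$.
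We require that $s$ be independent of $\ZZ$, and that $s'$ be independent of $\RR$.
A scenario is \emph{tight} if it is finite, every point has positive probability, and each of $\sigma(s)\vee\ZZ$ and $\sigma(s')\vee\RR$ contains all events.
\end{definition}

We write $\xi=(s,s',j)$.
No other assumption is made on the joint distribution of the selectors.

\begin{definition}[System]
A \emph{system} has finitely many unknowns $x_1,\dots,x_n\in[-1,1]$.
For each value of $\xi$, it has a finite list of rational inequalities $a\cdot x\le b$.
It also has finitely many equations of the form $\E[x_i\mid\ZZ]=0$ or $\E[x_i\mid\RR]=0$.
A \emph{solution} in a scenario is a random vector that satisfies the equations, and almost surely satisfies the inequalities listed for the current value of $\xi$.
\end{definition}

An \emph{option} $o$ is one of the $m+4$ events that fix the value of one selector.
Let $p_o\in\{1/2,1/m\}$ be its probability and $\one_o$ its indicator.
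A function of $\xi$ is \emph{additive} if it has the form $\sum_o b_o\one_o$ with rational $b_o$.

A \emph{normal system} has real unknowns $(x_v)_{v\in V}$, additive bounds $\lo_v\le x_v\le\hi_v$, and equations
\[
  \E\bigl[\textstyle\sum_{v\in V_e}x_v\bigm|\G_e\bigr]=0\qquad(e=1,\dots,k).
\]
Here $V_e\subseteq V$, and $\G_e$ is $\ZZ$, $\RR$, or the $\sigma$-algebra of all events.
In the last case the equation holds pointwise.

\begin{lemma}
\label{lem:normal}
From a system one can compute a normal system that is solvable in exactly the same scenarios.
Only its bounds depend on the right-hand sides $b$.
\end{lemma}

\subsection{Encoding Systems as Laws}
\label{sec:encoding}

Fix a normal system.
The premise describes a scenario, together with independent auxiliary choices:
\begin{align*}
\mathit{Core}&=T\land\bigl((S_{+}\oplus S_{-})*Z\bigr)\land\bigl((S'_{+}\oplus S'_{-})*R\bigr)\land\mix_{j}\tfrac1m\cdot J_j,\\
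\varphi&=\mathit{Core}*N*K_1*\dots*K_k,
\end{align*}
where $N=\mix_{v\in V\cup\{0\}}\frac1{|V|+1}\cdot N_v$ and $K_e=K_{e,0}\oplus K_{e,1}$.
All the letters are distinct, and $0\notin V$.

Each option $o$ has a formula $O_o$.
It is $S_\pm*Z$ for $s=\pm1$, it is $S'_\pm*R$ for $s'=\pm1$, and it is $J_j$ for a value of the third selector.
Each equation $e$ has a letter $G_e$, which is $Z$, $R$ or $T$ according to whether $\G_e$ is $\ZZ$, $\RR$ or all events.

A \emph{cell} is an outcome $c=(c_0,\dots,c_k)$ of the auxiliary choices.
The cells form the set $\Gamma=(V\cup\{0\})\times\{0,1\}^k$, and cell $c$ is described by
\[
  M_c=N_{c_0}*K_{1,c_1}*\dots*K_{k,c_k}.
\]
We give each cell additive bounds $\lo_c=\sum_o\lo_{c,o}\one_o$ and $\hi_c=\sum_o\hi_{c,o}\one_o$:
\begin{itemize}
\item
The \emph{cell of $v\in V$} has $c_0=v$, and has $c_e=1$ exactly when $v\in V_e$.
Its bounds are $\lo_v$ and $\hi_v$.
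\item
The \emph{slack cell} $(0,\dots,0)$ has bounds $-H$ and $H$, where $H=1+\sum_v\max_\xi\max(|\lo_v|,|\hi_v|)$.
\item
Every other cell has both bounds equal to $0$.
\end{itemize}
Choose a rational $\eta>0$ such that all $\eta|\lo_{c,o}|$ and $\eta|\hi_{c,o}|$ are below $1/3$, and set
\[
  w^-_{c,o}=\frac{p_o}{|\Gamma|}\Bigl(\frac13+\eta\,\lo_{c,o}\Bigr),
  \qquad
  w^+_{c,o}=\frac{p_o}{|\Gamma|}\Bigl(\frac13-\eta\,\hi_{c,o}\Bigr).
\]
These weights are positive.
Each family sums to less than $1$, because $\sum_o p_o=3$, $\sum_c\lo_c\le-1$ and $\sum_c\hi_c\ge1$.
Let $\mathit{Bound}^\pm$ be the conditioning that has a branch $M_c*O_o$ of weight $w^\pm_{c,o}$ for each pair $(c,o)$, and a last branch $\top$ of the remaining weight.
The conclusion is
\[
  \psi=\Bigl(\mathit{Bound}^-\land\bigwedge_{e}(K_e*G_e)\Bigr)\oplus\mathit{Bound}^+ .
\]

\begin{proposition}[Encoding]
\label{prop:encoding}
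The following hold in the plain model, in \BB's model, and in the store model.
\begin{enumerate}
\item If the normal system is solvable in every scenario, then $\varphi\vdash\psi$ is valid.
\item If it is unsolvable in some tight scenario, then $\varphi\vdash\psi$ is invalid.
\end{enumerate}
\end{proposition}

\subsection{Running an Automaton}

Given $\alpha$ and $t$, let $\mathsf S(\alpha,t)$ be the following system.
Its unknowns are four row vectors $y,y',g,g'$ of length $d$.
It requires
\[
  y,y'\ge0,\qquad g=s\,y,\qquad g'=s'y',\qquad \E[g\mid\ZZ]=0,\qquad \E[g'\mid\RR]=0 .
\]
It also imposes the following constraints when the two signs agree:
\[
\begin{array}{ll}
y'=y&\text{if } s=s'=+1,\\
y=y'A_j&\text{if } s=s'=-1\text{ and } j\in\Sigma,\\
y=\alpha\ \text{ and }\ y'\beta\le t\quad&\text{if } s=s'=-1\text{ and } j=\#.
\end{array}
\]
The inputs $\alpha$ and $t$ occur only as right-hand sides.

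\begin{proposition}[Simulation]
\label{prop:simulation}
If $\alpha A_w\beta\le t$ for every word $w$, then $\mathsf S(\alpha,t)$ is solvable in every scenario.
Otherwise it is unsolvable in some tight scenario.
\end{proposition}

\subsection{The Main Theorem}

\begin{theorem}
\label{thm:main}
There are a basic formula $\varphi$, a basic formula $\psi[\vec w]$ with a list $\vec w$ of unspecified weights, and a computable map $M\mapsto\vec w_M$ from Turing machines to rational weights, such that
\[
  \varphi\vdash\psi[\vec w_M]\ \text{ is valid}\quad\Longleftrightarrow\quad M\text{ does not halt}.
\]
The equivalence holds in the plain model, in \BB's model, and in the store model.
In the plain model, the set of all valid laws is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
Compute $(\alpha,t)$ from $M$ by Theorem~\ref{thm:pfa}.
Normalize $\mathsf S(\alpha,t)$ by Lemma~\ref{lem:normal}, and encode it as in Section~\ref{sec:encoding}.
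Only the bounds depend on $M$, and they affect only the weights of $\mathit{Bound}^\pm$.
Propositions~\ref{prop:encoding} and~\ref{prop:simulation} give the equivalence.
Proposition~\ref{prop:finite} gives the upper bound.
\end{proof}

\begin{corollary}
In each of the three models, every sound proof system with a recursively enumerable set of theorems fails to derive some valid law $\varphi\vdash\psi[\vec w]$.
\end{corollary}

\begin{proof}
Otherwise the non-halting machines would be recursively enumerable.
\end{proof}

The corollary allows derivations to use quantifiers, ghost state, further connectives, and any recursively enumerable side conditions.
It also covers proofs carried out in the model within any sound effective foundation.
It does not exclude completeness relative to an oracle for arithmetic.

\section{Case Studies: What Remains Decidable}

Theorem~\ref{thm:main} raises two further questions.
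Which connectives cause the difficulty, and where do the existing rules first fall short?
In this section, validity refers to the plain model.

\subsection{Any Two Connectives}

\begin{theorem}
\label{thm:boundary}
Validity of $\varphi\vdash\psi$ is decidable, for arbitrary $\psi$, if $\varphi$ omits at least one of $\land$, $*$ and conditioning.
If $\varphi$ omits conditioning, the law is valid exactly when it is derivable in $\mathsf B$.
\end{theorem}

Each case has its own reason.
Without conditioning, validity amounts to the existence of a graph homomorphism.
Without $*$, only the joint distribution of the branch choices matters.
Without $\land$, each basic premise has one canonical finite model.
This last case covers premises built from independent parts and probabilistic branching, with no resource described in two ways.

\subsection{Bell's Inequality}

\begin{proposition}
\label{prop:bell}
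Law~\eqref{eq:bell} is valid, and it is not derivable in $\mathsf B$.
\end{proposition}

Validity was proved in Section~\ref{sec:bell}.
Underivability is proved in Appendix~\ref{app:bell}, by a model with two qubits.
The law can of course be added as a new rule.
By Theorem~\ref{thm:main}, no effective list of such additions is complete.

\section{Related Work}

\paragraph{\bfseries Probabilistic Separation Logics}
Our semantics combines Lilac's independent product~\cite{lilac} with \BB's conditioning~\cite{bluebell}.
The logics pcOL~\cite{pcol} and Amaryllis~\cite{amaryllis} extend this style of reasoning to concurrency and to dynamic allocation.
These works establish the soundness of selected rules.
We know of no earlier result on the completeness or decidability of the full set of structural laws.
We make no claim about the additional features of pcOL and Amaryllis, or about Lilac's own modality, which is indexed by a random variable.

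\paragraph{\bfseries Conditional Independence}
Implication between unconditional independence statements is finitely axiomatizable~\cite{gpp}, whereas conditional independence has no finite characterization~\cite{studeny}.
Li~\cite{li} and K\"uhne and Yashfe~\cite{ky} proved that its implication problem is undecidable.
These are the closest negative results.
Their reductions use exact constraints on shared random variables to force a group structure.
Our premise shares nothing, since each letter occurs once, and our reduction does not use groups.
Expressing equality of distributions through independence from a coin, as we do implicitly in Section~\ref{sec:tour}, is familiar from probabilistic team semantics~\cite{team}.

\paragraph{\bfseries Bunched Logics}
Propositional separation logic~\cite{bk} and the logic of bunched implications~\cite{bi} are undecidable.
Both results use the magic wand, together with a form of negation or implication.
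Our language has none of these connectives.
Its conditioning-free part is decidable, by a canonical-model argument in the style of Chandra and Merlin~\cite{cm}.

\paragraph{\bfseries Other Techniques}
The cells of Section~\ref{sec:encoding} were suggested by De Loera and Onn's theorem that every rational linear program can be written as a multiway transportation problem~\cite{deloera}.
Our quantum countermodel uses the standard violation of the CHSH inequality~\cite{chsh}.
It reads convex decompositions of a state as measurements, following~\cite{hjw}.

\section{Conclusions and Future Work}

Conjunction, independence and conditioning have a decidable theory when taken two at a time.
Together, they can express the non-halting of any Turing machine, with no help from negation or from program variables.
Any effective logic for them must therefore select among the valid laws.

Two questions remain.
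We have given decision procedures, but no complete rules, for premises without $*$ and for premises without $\land$.
Also, our counterexamples are long cycles that may need only a small perturbation to satisfy the conclusion.
This leaves open whether an effective logic can derive every valid law up to an arbitrarily small error, in the spirit of approximate couplings.

\appendix

\section{Realizations and Finite Models}

We first record the data that make a basic formula true.

\begin{definition}[Realization]
A \emph{realization} of a basic formula at $(\F,\mu)$ assigns to each node $n$ of its syntax tree a $\sigma$-algebra $\F_n\subseteq\F$ and a probability measure $\mu_n$ on all of $\F$.
The root has measure $\mu$, and the $\sigma$-algebra of a child is contained in that of its parent.
In addition:
\begin{itemize}
\item the children of a $\land$-node or $*$-node $n$ have measure $\mu_n$;
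\item the children of a $*$-node $n$ have $\mu_n$-independent $\sigma$-algebras;
\item at a conditioning node with children $n_i$, we have $\mu_n=\sum_i p_i\mu_{n_i}$.
\end{itemize}
The realization is \emph{tame} if, at each conditioning node, $\mu_{n_i}=d_{n,i}\,\mu_n$ for an $\F_n$-measurable density $d_{n,i}$.
\end{definition}

We always choose densities with $\sum_i p_id_{n,i}=1$ everywhere.
If $n'$ lies below $n$, and $\pi>0$ is the product of the weights between them, then
\begin{equation}
\label{eq:dom}
  \mu_n\ge\pi\,\mu_{n'}.
\end{equation}

\begin{lemma}
\label{lem:real}
A basic formula holds at $(\F,\mu)$ if and only if it has a realization in which $(\F_\ell,\mu_\ell|_{\F_\ell})$ satisfies the letter at $\ell$, for every letter leaf $\ell$.
The realization can be chosen tame.
\end{lemma}

\begin{proof}
Given a realization, induction and upward closure show that $(\F_n,\mu_n|_{\F_n})$ satisfies the subformula at $n$.

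Conversely, let $\nu$ be a probability measure on $\F$, and let $(\G,\nu|_\G)$ satisfy a formula, where $\G\subseteq\F$.
We construct a tame realization with root $(\G,\nu)$ by induction on the formula.
Only conditioning needs an argument.
There $\nu|_{\G'}=\sum_i p_i\nu_i$ for some $\G'\subseteq\G$.
By the Radon--Nikodym theorem, $\nu_i$ has a $\G'$-measurable density $d_i$.
The measures $d_i\nu$ on $\F$ extend the $\nu_i$ and average to $\nu$.
Apply the induction hypothesis to each $(\G',d_i\nu)$.
\end{proof}

\begin{definition}[Witness]
Fix a realization $(\F_n,\mu_n)$ of $\varphi$.
A \emph{witness} for a basic formula $\psi$ consists of a realization $(\G_u,\nu_u)$ of $\psi$ at the same resource, and a letter-preserving map $\tau$ from the letter leaves of $\psi$ to those of $\varphi$.
For each letter leaf $h$ of $\psi$, we require that $\G_h=\F_{\tau(h)}$, and that $\nu_h$ and $\mu_{\tau(h)}$ agree on this $\sigma$-algebra.
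\end{definition}

We may always take $\G_u$ to be generated by the $\sigma$-algebras of the letter leaves below $u$.
A witness is then determined by $\tau$ and the measures $\nu_u$.
A witness for a disjunction of basic formulas is a witness for one of them.

\begin{lemma}
\label{lem:witness}
Let $\varphi$ be basic, and let $\psi$ be a finite disjunction of basic formulas.
If $\varphi\vdash\psi$ is valid, every realization of $\varphi$ has a witness for $\psi$.
If every tame realization has one, the law is valid.
\end{lemma}

\begin{proof}
The second claim follows from Lemma~\ref{lem:real}.
For the first, interpret each letter as the upward closure of the resources at the leaves of $\varphi$ that carry it.
Then $\varphi$ holds, so some disjunct of $\psi$ has a realization as in Lemma~\ref{lem:real}.
Each of its letter leaves extends the resource at a leaf of $\varphi$ with the same letter.
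Shrinking the $\sigma$-algebras at these leaves gives a witness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
We may assume that $\varphi$ and $\psi$ are as in Lemma~\ref{lem:witness}.
Take a realization of $\varphi$ at $(\F,\mu)$.
For each finite subalgebra $\mathcal H\subseteq\F$, restrict the measures to $\mathcal H$ and replace $\F_n$ by $\F_n\cap\mathcal H$.
This gives a finite realization.
We show that if each of these has a witness $(\nu_u^{\mathcal H})$, then the original realization has one.

Choose an ultrafilter on the finite subalgebras that contains $\{\mathcal H:E\in\mathcal H\}$ for every $E\in\F$.
There are finitely many choices of disjunct and map $\tau$, so one choice is made on a set in the ultrafilter.
Put $\nu_u(E)=\lim_{\mathcal H}\nu_u^{\mathcal H}(E)$.
This function is finitely additive.
By~\eqref{eq:dom} it is bounded by a multiple of $\mu$, so it is countably additive.

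The mixture equations and the conditions at the leaves pass to the limit.
So does the product rule at a $*$-node, for events that are finite Boolean combinations of events from the leaf $\sigma$-algebras on the two sides.
The $\pi$--$\lambda$ theorem extends it to the generated $\sigma$-algebras.
We have obtained a witness.

Thus a law is invalid exactly when some finite realization has no witness.
Every finite realization can be copied into every admissible $\Omega$.
For a fixed number of atoms, there are finitely many choices of subalgebras, and all conditions on the measures are polynomial.
The existence of a realization without a witness is then decidable by Tarski's theorem~\cite{tarski}.
Searching over the number of atoms enumerates the invalid laws.
\end{proof}

\section{Correctness of the Reduction}

\subsection{Normal Systems}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Scale each inequality $a\cdot x\le b$ so that $a$ is integral.
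Choose $L\ge1$ with $|a\cdot x|\le L$ on $[-1,1]^n$ for all these $a$.
The original unknowns keep their bounds $\pm1$.

For an inequality listed at $\xi_0$, introduce an unknown $z$, the pointwise equation $a\cdot x+z=0$, and the bounds
\[
  -b-(L+|b|)\,\delta(\xi,\xi_0)\ \le\ z\ \le\ L .
\]
Here $\delta$ counts the selectors on which its arguments differ, so the bounds are additive.
They impose $a\cdot x\le b$ when $\xi=\xi_0$, and impose nothing otherwise.

It remains to remove the integer coefficients.
For each $x_i$, add an unknown $\bar x_i$ with $x_i+\bar x_i=0$.
Replace each term $a_ix_i$ by a sum of $|a_i|$ new unknowns.
Each new unknown $x'$ satisfies $x'+\bar x_i=0$ if $a_i>0$, and $x'+x_i=0$ if $a_i<0$.
Give the unknowns added in this step the bounds $\pm1$.
All auxiliary unknowns are determined by the original ones, so solutions correspond in every scenario.
\end{proof}

\subsection{The Encoding}

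\begin{proof}[Proof of Proposition~\ref{prop:encoding}(1) in the plain model]
Let $(\F,\mu)$ satisfy $\varphi$, and take a tame realization given by Lemma~\ref{lem:real}.
Let $\F_{\mathit{Core}},\F_N,\F_{K_1},\dots,\F_{K_k}$ be the $\sigma$-algebras of the factors.
They are mutually independent under $\mu$.

Let $d_o$ be the density of the branch of $\mathit{Core}$ that corresponds to option $o$.
It is $\F_{\mathit{Core}}$-measurable, and $\sum_o p_od_o=3$.
Let $n_v$ and $k_{e,b}$ be the densities of the branches of $N$ and $K_e$, and put
\[
  D_c=n_{c_0}\textstyle\prod_e k_{e,c_e},
  \qquad\text{so that}\qquad
  \sum_c D_c=|\Gamma| .
\]
Multiplying a measure by densities that are measurable in independent $\sigma$-algebras preserves their independence, and changes each marginal by its own density.
Hence $D_cd_o\,\mu$ is a probability measure satisfying $M_c*O_o$.

\emph{A scenario.}
Draw $\omega$ from $(\F_{\mathit{Core}},\mu)$.
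Given $\omega$, draw the three selectors independently, choosing option $o$ with probability $p_od_o(\omega)$.
Each selector is uniform.
Let $\ZZ$ and $\RR$ be the $\sigma$-algebras at the leaves $Z$ and $R$.
By tameness, the densities of $S_\pm$ are measurable in a $\sigma$-algebra independent of $\ZZ$.
So $s$ is independent of $\ZZ$, and likewise $s'$ is independent of $\RR$.

We have a scenario, so the normal system has a solution $(x_v)$ in it.
Put $\hat x_c=\E[x_v\mid\F_{\mathit{Core}}]$ if $c$ is the cell of $v$.
On the slack cell, let $\hat x_c$ be minus the sum of these values, and on other cells let it be $0$.
Then $\sum_c\hat x_c=0$.
Since the bounds are additive, conditional expectation gives
\begin{equation}
\label{eq:bounds}
  \textstyle\sum_o\lo_{c,o}\,p_od_o\ \le\ \hat x_c\ \le\ \sum_o\hi_{c,o}\,p_od_o .
\end{equation}
Let $\G'_e\subseteq\F_{\mathit{Core}}$ be the $\sigma$-algebra at the leaf $G_e$ of $\mathit{Core}$.
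Equation $e$ and the tower property give the following identity for $b=1$.
The case $b=0$ then follows from $\sum_c\hat x_c=0$:
\begin{equation}
\label{eq:means}
  \E\bigl[\textstyle\sum_{c:\,c_e=b}\hat x_c\bigm|\G'_e\bigr]=0\qquad(b=0,1).
\end{equation}

\emph{The two branches.}
Define
\[
  \nu^-=\frac1{|\Gamma|}\sum_c D_c(1+\eta\hat x_c)\,\mu,
  \qquad
  \nu^+=\frac1{|\Gamma|}\sum_c D_c(1-\eta\hat x_c)\,\mu .
\]
Their average is $\mu$.
Each has total mass $1$, because $D_c$ has mean $1$, is independent of $\hat x_c$, and $\sum_c\hat x_c=0$.
By~\eqref{eq:bounds} and the definition of the weights,
\[
  \nu^\pm\ \ge\ \textstyle\sum_{c,o}w^\pm_{c,o}\,D_cd_o\,\mu\ \ge\ 0 .
\]
So $\nu^\pm$ is a probability measure, and it satisfies $\mathit{Bound}^\pm$, with the normalized remainder as the branch $\top$.

Finally, independence of the factors shows that the density of $\nu^-$ on $\F_{K_e}\vee\G'_e$ is
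\[
  1+\frac{\eta}{|\Gamma|}\sum_{b=0,1}k_{e,b}\;\E\bigl[\textstyle\sum_{c:\,c_e=b}\hat x_c\bigm|\G'_e\bigr].
\]
By~\eqref{eq:means}, this equals $1$.
Thus $\nu^-$ agrees with $\mu$ on that $\sigma$-algebra, and so satisfies $K_e*G_e$.
Therefore $(\F,\mu)\models\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:encoding}(2) in the plain model]
Let $(\Omega_0,\Pr)$ be a tight scenario with no solution.
Let $\mu$ be the product of $\Pr$ and the uniform measure on $\Gamma$.
Regard the points of $\Omega_0\times\Gamma$ as the atoms of a finite algebra $\F$ on $\Omega$.

Interpret each letter as the upward closure of a single resource, as follows.
\begin{itemize}
\item
For $T$, $Z$ and $R$, restrict $\mu$ to the events of $\Omega_0$, to $\ZZ$, and to $\RR$, respectively.
\item
For $J_j$, condition $\mu$ on that value of the third selector, and restrict to the events of $\Omega_0$.
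\item
The letters $S_\pm$, $S'_\pm$, $N_v$ and $K_{e,b}$ say that the corresponding selector or cell coordinate is measurable and almost surely has the indicated value.
\end{itemize}
Then $(\F,\mu)$ satisfies $\varphi$.

Suppose it also satisfies $\psi$.
By Lemma~\ref{lem:real}, we may take all branches to be measures on $\F$.
Since $\mu$ has full support, the two outer branches are $(1+\eta x)\mu$ and $(1-\eta x)\mu$ for some function $x(\omega,c)$.

By tightness, the only probability measure on $\F$ satisfying $M_c*O_o$ is $\mu$ conditioned on cell $c$ and option $o$.
Its density is $|\Gamma|\one_c\one_o/p_o$.
Hence $\mathit{Bound}^-$ gives $1+\eta x\ge1+\eta\,\lo_c$, and $\mathit{Bound}^+$ gives $1-\eta x\ge1-\eta\,\hi_c$.
So $x$ respects the bounds of every cell.

The formula $K_e*G_e$ forces the first branch to agree with $\mu$ on $\sigma(c_e)\vee\G_e$.
Thus
\[
  \E\bigl[\textstyle\sum_{c:\,c_e=1}x(\cdot,c)\bigm|\G_e\bigr]=0 .
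\]
Among the cells with $c_e=1$, only those of the unknowns in $V_e$ can carry a nonzero value.
The values of $x$ on the cells of the unknowns therefore solve the normal system, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:encoding} in the other two models]
Call a permission map, or a set of variables, a \emph{footprint}.

For (1), the proof of Lemma~\ref{lem:real} gives a tame realization of $\varphi$ at each index, together with a footprint at each node.
Footprints of children lie below that of their parent, and at a $*$-node so does their composition.
Carry out the construction above at each index, giving every new branch the $\sigma$-algebra and footprint of the root.
The weights are the same at all indices.
Each of the formulas $M_c*O_o$ and $K_e*G_e$ is a product of subformulas of $\varphi$ that are pairwise separated by $*$ in $\varphi$.
Their footprints therefore compose within the root's footprint, and the argument applies unchanged.

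For (2) in \BB's model, realize $\F$ as a partition of the values of one variable at one index.
Use trivial spaces at the other indices.
Start with full permission on that variable, and halve it at each $*$-node of $\varphi$.
Let the letters ignore permissions and other indices.
Then $\varphi$ holds.
If $\psi$ held, forgetting permissions and other indices would make it hold in the plain counterexample.

For (2) in the store model, use one variable for each cell coordinate.
Use five more for $s$, $s'$, the atom of $\ZZ$, the atom of $\RR$, and the point of $\Omega_0$.
Each letter requires its variable to be present and to have the distribution specified above.
The two sides of every $*$ in $\varphi$ use disjoint variables, so $\varphi$ holds.
All variables are functions of the point of $\Omega_0\times\Gamma$, and separation implies independence.
So $\psi$ would again hold in the plain counterexample.
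\end{proof}

\subsection{The Simulation}

\begin{proof}[Proof of Proposition~\ref{prop:simulation}]
Suppose first that $\alpha A_w\beta\le t$ for all $w$.
Put
\[
  \mathcal Y=\bigl\{y\ge0:\ \textstyle\sum_q y_q\le1\ \text{ and }\ yA_w\beta\le t\text{ for all }w\in\Sigma^*\bigr\}.
\]
This set is closed and convex, contains $0$ and $\alpha$, and is preserved by each map $y\mapsto yA_j$.

Take any scenario.
Given a $\ZZ$-measurable $Y$ and an $\RR$-measurable $Y'$, both with values in $\mathcal Y$, define $y$ and $y'$ by this table:
\[
\begin{array}{l|ll}
 & y & y'\\\hline
s=+1,\ s'=+1 & Y & Y\\
s=+1,\ s'=-1 & Y & Y'\\
s=-1,\ s'=+1 & 0 & 0\\
s=-1,\ s'=-1,\ j\in\Sigma & Y'A_j & Y'\\
s=-1,\ s'=-1,\ j=\# & \alpha & Y'
\end{array}
\]
These vectors lie in $\mathcal Y$.
With $g=sy$ and $g'=s'y'$, they satisfy all the pointwise constraints of $\mathsf S(\alpha,t)$.
Now put
\[
  \Phi(Y,Y')=\bigl(2\,\E[y\,\one_{s=-1}\mid\ZZ],\ \ 2\,\E[y'\,\one_{s'=+1}\mid\RR]\bigr).
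\]
By independence, $\Pr(s=-1\mid\ZZ)=\Pr(s'=+1\mid\RR)=1/2$.
Both components of $\Phi$ are therefore conditional averages, and almost surely lie in $\mathcal Y$.

The matrices are nonnegative, so $\Phi$ is monotone.
Its iterates from $(0,0)$ increase and are bounded.
By monotone convergence, their limit is a fixed point $(Y,Y')$ with values in $\mathcal Y$.
The table has $y=Y$ whenever $s=+1$, and $y'=Y'$ whenever $s'=-1$.
At the fixed point this gives
\[
  \E[sy\mid\ZZ]=\tfrac12Y-\tfrac12Y=0,
  \qquad
  \E[s'y'\mid\RR]=\tfrac12Y'-\tfrac12Y'=0 .
\]
So the system is solvable.

Suppose next that $\alpha A_w\beta>t$ for a word $w$ of length $n$.
Choose a sequence $j_0,\dots,j_{r-1}$ that begins with $\#$, then $w$ reversed, then $\#$.
Continue it so that all $m$ symbols occur equally often.

Take the uniform measure on $\mathbb Z/r\times\{+1,-1\}$.
Let both $s$ and $s'$ be the second coordinate, and let $j(i,\pm1)=j_i$.
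The atoms of $\ZZ$ are the pairs $\{(i,+1),(i,-1)\}$.
The atoms of $\RR$ are the pairs $\{(i,-1),(i+1,+1)\}$.
This is a tight scenario.

In any solution, the equation for $\ZZ$ makes $y(i,+1)$ and $y(i,-1)$ equal; call their value $y_i$.
The equation for $\RR$, together with the constraint for positive signs, gives
\[
  y'(i,-1)=y'(i+1,+1)=y_{i+1}.
\]
The constraints for negative signs now give $y_{n+1}=\alpha$, and $y_i=y_{i+1}A_{j_i}$ for $1\le i\le n$.
Hence $y_1=\alpha A_w$.
Since $j_0=\#$, they also give $y_1\beta\le t$, a contradiction.
\end{proof}

\section{The Decidable Fragments}

This section proves Theorem~\ref{thm:boundary}.
Distributing over $\lor$ and $\bot$ introduces none of the three connectives.
We may therefore assume that $\varphi$ is basic, and that $\psi$ is a disjunction of basic formulas.
We use the following observation in each case.

\begin{lemma}
\label{lem:coin}
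In a witness, let $h$ and $h'$ be letter leaves on opposite sides of a $*$-node $u$.
Then no event $E\in\F_{\tau(h)}\cap\F_{\tau(h')}$ has $\mu_{\tau(h)}(E)=1/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dom}, such an event would have $0<\nu_u(E)<1$.
It would also be independent of itself under $\nu_u$, which is impossible.
\end{proof}

\subsection{Premises without Conditioning}

The \emph{graph} of a basic formula has its letter leaves as vertices.
Two distinct leaves are adjacent if their lowest common ancestor is a $*$-node.
We show that validity implies the existence of a letter-preserving homomorphism from the graph of some disjunct of $\psi$ to the graph of $\varphi$.
We then show that such a homomorphism yields a derivation.
Since $\mathsf B$ is sound, the three conditions are equivalent, and the second is decidable.

\paragraph{From validity to a homomorphism}
Take one independent fair coin for each set of one or two letter leaves of $\varphi$ that is not an edge.
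Let $\F_n$ be generated by the coins whose set contains a leaf below $n$, and give every node the uniform measure.
The two sides of a $*$-node share no coin, so this is a realization.
By Lemma~\ref{lem:witness}, it has a witness.
Equal or nonadjacent leaves share a coin, so Lemma~\ref{lem:coin} makes $\tau$ a homomorphism.

\paragraph{From a homomorphism to a derivation}
Rename the chosen disjunct $\psi$.
The system $\mathsf B$ derives $\bigwedge_i\chi_i\vdash\mix_i p_i\cdot\chi_i$, by framing the conjunction into $\mix_i p_i\cdot\top$ and using monotonicity.
We may thus replace each conditioning in $\psi$ by a conjunction, which leaves the graph unchanged.
Basic formulas without letters are derivable from $\top$.

We now use induction on $\varphi$.
If $\varphi$ is a leaf, every letter of $\psi$ is $\varphi$ itself, and no $*$-node of $\psi$ has letters on both sides.
Then $\varphi\vdash\psi$ follows from the lattice and unit laws.

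Otherwise let $\varphi=\varphi_1\circ\varphi_2$, where $\circ$ is $\land$ or $*$.
For a subformula $\chi$ of $\psi$, obtain $\chi^i$ by replacing with $\top$ every letter leaf that is not mapped into $\varphi_i$.
The induction hypothesis gives $\varphi_i\vdash\psi^i$.
It remains to derive $\chi^1\circ\chi^2\vdash\chi$, by induction on $\chi$.

Leaves are immediate, and conjunctions follow by monotonicity.
Let $\chi=\chi_a*\chi_b$.
If $\circ$ is $*$, regroup the four factors.
If $\circ$ is $\land$ and one factor has no letters, use the unit law.
In the remaining case, the letter leaves of $\chi$ form a connected graph, while no edge joins $\varphi_1$ to $\varphi_2$.
They all map into the same $\varphi_i$, so $\chi^i=\chi$.
\qed

\subsection{Premises without Separating Conjunction}

Let $C$ be the finite set of functions that choose a child at every conditioning node of $\varphi$.
We show that the law is valid if every realization with $2|C|$ atoms has a witness.
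The converse is Lemma~\ref{lem:witness}, and the condition is decidable by Tarski's theorem.

Take a tame realization at $(\F,\mu)$, and draw $\omega$ from $\mu$.
Given $\omega$, choose child $i$ of each conditioning node $n$ independently, with probability $p_id_{n,i}(\omega)$.
Let $\pi$ be the distribution of the resulting $c\in C$, and let $\kappa_c$ be the distribution of $\omega$ given $c$.

Let $A_n$ be the event that $c$ follows the path to $n$ at all conditioning nodes above $n$.
Multiplying densities along this path shows that $\pi(A_n)$ is the product of the weights on it, and that
\[
  \mu_n=\textstyle\sum_c\pi(c\mid A_n)\,\kappa_c .
\]
Define a realization on $C\times\{0,1\}$.
Node $n$ gets the algebra of all events, and the product of $\pi(\cdot\mid A_n)$ with a fair coin.

Take a witness $(\nu_u)$ over this finite realization.
By Lemma~\ref{lem:coin}, none of its $*$-nodes has letters on both sides, so its independence requirements are trivial.
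Replace $\nu_u$ by $\sum_c\nu_u(\{c\}\times\{0,1\})\,\kappa_c$.
This operation is linear, and sends the measure of each node $n$ of $\varphi$ to $\mu_n$.
The result is a witness over the original realization.
\qed

\subsection{Premises without Conjunction}

A \emph{run} $\rho$ of $\varphi$ starts at the root.
It reaches both children of each reached $*$-node, and exactly one child of each reached conditioning node.
Its probability $\pi(\rho)$ is the product of the chosen weights.
Let $A_n$ be the event that $n$ is reached.
Let $m_n(\rho)$ be the last reached node on the path from the root to $n$.
Let $U_n(\rho)$ consist of $m_n(\rho)$ and the part of $\rho$ below it.

The \emph{canonical realization} lives on runs, together with one independent fair coin for each leaf.
The measure at $n$ is obtained by conditioning on $A_n$.
The $\sigma$-algebra at $n$ is generated by $U_n$ and the coins of the leaves below $n$.
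This is a realization, because $U_n$ determines $U_{n'}$ for each child $n'$, and the subruns of the children of a reached $*$-node are independent.

We show that a witness over the canonical realization yields one over every tame realization $(\F_n,\mu_n)$.
By Lemma~\ref{lem:witness}, validity is then equivalent to the existence of a witness over one explicit finite realization, which is decidable.

For a node $n$ reached by $\rho$, let $\kappa_{n,\rho}$ be $\mu_n$ multiplied by the densities of all choices that $\rho$ makes at or below $n$.
Write $\kappa_\rho$ for this measure at the root.
The following facts hold:
\begin{enumerate}
\item
Each $\kappa_{n,\rho}$ is a probability measure, and $\mu=\sum_\rho\pi(\rho)\kappa_\rho$.
\item
For each reached $n$, the measure $\kappa_\rho$ agrees with $\kappa_{n,\rho}$ on $\F_n$.
This restriction depends only on the subrun at $n$, and is that of $\mu_n$ when $n$ is a leaf.
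\item
The $\sigma$-algebras of pairwise incomparable reached nodes are mutually independent under $\kappa_\rho$.
\end{enumerate}
They follow together by induction on the tree.
At a conditioning node, $\kappa_{n,\rho}$ is the measure of the chosen child.
At a $*$-node, its density is a product of two densities that, by tameness, are measurable in the independent $\sigma$-algebras of the children.

Take a canonical witness $(\nu_u)$, and put $\nu'_u=\sum_\rho\nu_u(\rho)\kappa_\rho$.
Fact~(1) gives the correct root, and the mixture equations are preserved.
At a letter leaf $h$ we have $\nu_h(A_{\tau(h)})=1$, so fact~(2) gives the required marginal.

It remains to check independence at a $*$-node $u$ of the witness.
Let $L$ and $L'$ be the images under $\tau$ of the letter leaves on its two sides.
They are disjoint by Lemma~\ref{lem:coin}.
Take $\ell\in L$ and $\ell'\in L'$.
Under $\nu_u$, the events $A_\ell$ and $A_{\ell'}$ are independent, and both have positive probability by~\eqref{eq:dom}.
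They therefore intersect, so the lowest common ancestor $n$ of $\ell$ and $\ell'$ is a $*$-node.

The event $A_n$ is determined by $U_\ell$ and also by $U_{\ell'}$.
It is thus independent of itself, and $\nu_u(A_n)=1$.
Consequently, for $\nu_u$-almost every run, the nodes $m_\ell(\rho)$ and $m_{\ell'}(\rho)$ are incomparable.

Now take $E\in\bigvee_{\ell\in L}\F_\ell$ and $E'\in\bigvee_{\ell'\in L'}\F_{\ell'}$.
We have $\F_\ell\subseteq\F_{m_\ell(\rho)}$ for every leaf $\ell$.
Apply facts~(2) and~(3) to the topmost of the nodes $m_\ell(\rho)$ on each side.
They give
\[
  \kappa_\rho(E\cap E')=\kappa_\rho(E)\,\kappa_\rho(E')
  \qquad\text{for $\nu_u$-almost every }\rho .
\]
They also show that $\kappa_\rho(E)$ is a function of $(U_\ell)_{\ell\in L}$, and that $\kappa_\rho(E')$ is a function of $(U_{\ell'})_{\ell'\in L'}$.
These two families are independent under $\nu_u$.
Averaging gives $\nu'_u(E\cap E')=\nu'_u(E)\,\nu'_u(E')$, as required.
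\qed

\section{Underivability of Bell's Inequality}
\label{app:bell}

\begin{proof}[Proof of Proposition~\ref{prop:bell}]
We give a model of $\mathsf B$ in which~\eqref{eq:bell} fails.
A resource is a density matrix on a subset of two named qubits.
Resources on disjoint subsets compose by tensor product, and a resource lies below another if it is a tensor factor of it.
Assertions are upward-closed sets of resources.

A resource satisfies $A*B$ if it is a tensor product of resources satisfying $A$ and $B$.
A resource $\varrho$ satisfies $\mix_i p_i\cdot A_i$ if $\varrho=\sum_i p_i\varrho_i$, where each $\varrho_i$ is on the same qubits as $\varrho$ and satisfies $A_i$.

The lattice and monoid laws hold as in any partial commutative monoid.
Bilinearity of the tensor product shows that conditioning is upward closed, and that \textsc{c-frame} holds.
The remaining rules only regroup, repeat or weaken the terms of convex combinations.
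So $\mathsf B$ is sound in this model.

Let $\mathsf X$ and $\mathsf Z$ be the Pauli matrices.
Put $\mathsf A_0=\mathsf Z$, $\mathsf A_1=\mathsf X$, and $\mathsf A'_y=(\mathsf Z+(-1)^y\mathsf X)/\sqrt2$.
Interpret $P_{xi}$ as the upward closure of $\Pi_{xi}=(I+(-1)^i\mathsf A_x)/2$ on the first qubit.
Interpret $Q_{yj}$ as the upward closure of $\Pi'_{yj}=(I+(-1)^j\mathsf A'_y)/2$ on the second.
The state $\frac I2\otimes\frac I2$ satisfies the premise of~\eqref{eq:bell}.

The only two-qubit state satisfying $P_{xi}*Q_{yj}$ is $\Pi_{xi}\otimes\Pi'_{yj}$.
The conclusion would therefore imply $\sum_W\Pi_{xi}\otimes\Pi'_{yj}\le3I$ in the positive semidefinite order.
However,
\[
  \sum_W\Pi_{xi}\otimes\Pi'_{yj}
  =2I+\frac{\mathsf Z\otimes\mathsf Z+\mathsf X\otimes\mathsf X}{\sqrt2},
\]
and this matrix has the eigenvalue $2+\sqrt2>3$ on the vector $|00\rangle+|11\rangle$.
\end{proof}

\end{document}
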